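\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}_2}
\newcommand{\q}[1]{\langle #1\rangle}
\newcommand{\cp}{\mathsf{cup}}
\newcommand{\ca}{\mathsf{cap}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\hol}{hol}

\title{A short proof of the asymptotic formula for curve operators in TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Detcherry proved that the matrix coefficients of curve operators in the $\SU$ TQFT have an expansion in powers of $\hbar=1/r$ whose first two terms are determined by trace functions. We give a short proof, valid for all marked surfaces, banded graphs and multicurves. We compute the operator by carrying an auxiliary point along the curve. This gives a product of explicit matrices, whose limit is the holonomy of a flat $\SU$-bundle in action-angle coordinates. A symmetry of the same matrices under $\hbar\mapsto-\hbar$ gives the second term. It also shows that the Weyl symbol of a curve operator is even in $\hbar$.
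\end{abstract}

\section*{Introduction}

The topological quantum field theories of Witten \cite{W} and Reshetikhin--Turaev \cite{RT} attach a sequence of Hermitian spaces $V_r$ to a marked surface $\Sigma$. In the skein-theoretic construction of \cite{BHMV}, a multicurve $\gamma$ acts on $V_r$ by a Hermitian operator $T_r^\gamma$. A pants decomposition with a dual banded graph $\Gamma$ provides an orthonormal basis $(\varphi_c)$, indexed by colorings of the edges of $\Gamma$.

March\'e and Paul \cite{MP} conjectured an asymptotic description of $T^\gamma_r$ in this basis, and proved it for the punctured torus and the four-punctured sphere. Detcherry \cite{Det} settled the general case, including the signs needed when $\Gamma$ is not planar. His theorem says that
\[
T_r^\gamma\varphi_c=\overline c(\gamma)\sum_kF_k^\gamma\Big(\frac cr,\frac1r\Big)\varphi_{c+k},
\]
with a sign $\overline c(\gamma)$ and smooth functions $F^\gamma_k$, and that
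\[
\chi(\gamma)\sum_kF_k^\gamma(\tau,\hbar)e^{ik\cdot\theta}
=\Big(1+\frac{\hbar}{2i}\sum_e\frac{\partial^2}{\partial\tau_e\partial\theta_e}\Big)f_\gamma\big(R_\chi(\tau,\theta)\big)+o(\hbar).
\]
Here $f_\gamma$ is the trace function on the $\SU$ moduli space, $\chi$ is a quadratic choice of signs, and $R_\chi$ is an action-angle parametrization. The formula is the starting point for the Toeplitz description of curve operators in \cite{Det2}.

The proof in \cite{Det} has three stages. First, the multicurve is put in Dehn's normal form and reduced by fusion rules, with an induction on the number of strands crossing a pants curve. The same method is used at generic $A$ in \cite{DS}. Second, the leading term is recognized as a character of the skein algebra at $A=-1$, hence as an $\mathrm{SL}_2(\C)$-representation. Norm estimates and two lemmas on subgroups of $\mathrm{SL}_2(\C)$ show that this representation is unitary. Third, the error in the second term is shown to be a vector field on the character variety, which vanishes by explicit computations on two families of curves.

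We replace the three stages by one computation. Create two points of color $2$ on $\Sigma$, carry one of them around the curve, and annihilate the pair. The motion splits into four kinds of steps, each given by an explicit matrix. At $\hbar=0$ these matrices lie in $\SU$, and their products define $R_\chi$. Moreover, complex conjugation of a matrix of $\SU$ is conjugation by a fixed matrix $J$, and this identity survives for $\hbar\neq0$ provided that $\hbar$ is replaced by $-\hbar$. Together with the Hermitian symmetry of $T_r^\gamma$, it gives
\[
F_k^\gamma(\tau,\hbar)=F_k^\gamma(\tau+\hbar k,-\hbar).
\]
The second term of the expansion is the derivative of this relation.

We use only the basic properties of $V_r$, the standard fusion rules, and the description of Goldman's twist flows. All three are stated below. No normal form for curves and no structure theorem for skein algebras is needed, and no result of \cite{Det} or \cite{MP} is used.

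Several of the ideas are borrowed. Carrying a point around a curve is Verlinde's definition of loop operators \cite{V}. It was made into a calculus of fusion and braiding matrices in Liouville theory in \cite{AGGTV,DGOT}. In that setting, the classical limit of the calculus is known to give trace functions in Fenchel--Nielsen coordinates; see \cite{TV}. The reflection argument of Section~\ref{sec:action} is Wolpert's \cite{Wo}. March\'e and Paul already noticed that the second term amounts to the vanishing of $\partial_\hbar\big[F_k^\gamma(\tau-\hbar k/2,\hbar)\big]$ at $\hbar=0$, and checked this on examples. Our contribution is to run the transport calculus at roots of unity with all signs controlled, and to obtain the second term from the symmetry above. We have not found this last argument in the literature.

\section{Curve operators and their matrix coefficients}

\subsection{Background on TQFT and moduli spaces}\label{sec:back}

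Let $\Sigma$ be a closed connected oriented surface with marked points $p_1,\dots,p_n$, where $n\geq0$, and let $\Sigma^\circ$ be the complement of these points. Fix a pants decomposition $(C_e)_{e\in E}$ of $\Sigma^\circ$, including a small circle around each $p_i$. Fix also a compatible banded graph $\Gamma$. It has a trivalent vertex in each pair of pants, an edge $e$ across each $C_e$, and a univalent vertex at each $p_i$. Let $E'\subset E$ be the set of edges that do not end at a marked point. We regard $\Z^{E'}$ as a subgroup of $\Z^E$.

We view $\Gamma$ as an oriented surface with the $p_i$ on its boundary. Then $\Sigma$ is the double of $\Gamma$, made of a front and a back copy glued along $\partial\Gamma$. It bounds the handlebody $H$ obtained by thickening $\Gamma$. Tangles in $H$ are drawn as diagrams on $\Gamma$, with the blackboard framing.

For $\tau\in\R^E$, let $m(\tau)$ be the least of the numbers $\tau_e+\tau_f-\tau_g$ and $2-\tau_e-\tau_f-\tau_g$, where $e,f,g$ are the edges at a trivalent vertex, in any order. Put
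\[
U=\{\tau: m(\tau)>0\}\subset(0,1)^E,\qquad
\Omega_N=\{(\tau,\hbar)\in\R^E\times\R: m(\tau)>N|\hbar|\}.
\]
For $N>0$, the set $\Omega_N$ is a convex open neighborhood of $U\times\{0\}$. The set $U_r$ of \emph{admissible colorings} consists of the $c\in\Z^E$ such that $c/r\in U$ and $c_e+c_f+c_g$ is odd at each trivalent vertex.

At level $r$ we set $\hbar=1/r$, $A=-e^{i\pi\hbar/2}$, $\q a=\sin(\pi\hbar a)$ and $\q a!=\q1\cdots\q a$. An edge of color $a$ stands for $a-1$ parallel strands carrying a Jones--Wenzl idempotent. Thus a single strand has color $2$, and $c\in U_r$ defines a skein $\psi_c$ in $H$. Let $V_r$ be the direct sum of the TQFT spaces of $\Sigma$ over all colorings of the marked points. We use the following facts from \cite{BHMV}.

\begin{itemize}
\item[-] The $\psi_c$ form an orthogonal basis of $V_r$ (\cite[Theorem 4.11]{BHMV}). Up to a factor depending only on $r$ and on the colors of the marked points, $\|\psi_c\|^2$ equals
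\begin{equation}\label{eq:norm}
\nu=\frac{\prod_{\text{vertices}}\q{c_e,c_f,c_g}}{\prod_{\text{edges}}\q{c_e}},\qquad
\q{a,b,d}=\frac{\q{\frac{a+b+d-1}2}!\,\q{\frac{a+b-d-1}2}!\,\q{\frac{a+d-b-1}2}!\,\q{\frac{b+d-a-1}2}!}{\q{a-1}!\,\q{b-1}!\,\q{d-1}!},
\end{equation}
where the first product is over the trivalent vertices. That factor does not affect matrix coefficients, so we put $\varphi_c=\psi_c/\sqrt\nu$. We put $\varphi_c=0$ for $c\notin U_r$.
\item[-] Stacking a multicurve $\gamma\subset\Sigma^\circ$ on skeins in $H$ defines a Hermitian operator $T_r^\gamma$. It preserves the colors of the marked points, and it is the product of the operators of the components of $\gamma$. We have $T_r^{C_e}\varphi_c=-2\cos(\pi c_e/r)\varphi_c$.
\end{itemize}

On the classical side, put $h_e(\rho)=\frac1\pi\arccos\big(\frac12\tr\rho(C_e)\big)$ for $\rho\in\mathrm{Hom}(\pi_1\Sigma^\circ,\SU)/\SU$. For a multicurve with components $\gamma_j$, put $f_\gamma(\rho)=\prod_j(-\tr\rho(\gamma_j))$. Fix values $t=(t_e)_{e\in E\setminus E'}$ at the marked points. Let $U^t$ be the corresponding slice of $U$, and let $\mathcal M^t=h^{-1}(U^t)$. Write
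\[
D(\xi)=\begin{pmatrix}e^{i\xi}&0\\0&e^{-i\xi}\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The following facts are due to Goldman \cite{G} and Jeffrey--Weitsman \cite{JW1,JW2}.

\begin{itemize}
\item[-] $\mathcal M^t$ is a manifold of dimension $2|E'|$, with the Atiyah--Bott--Goldman symplectic form $\omega(\alpha,\beta)=\pm\frac1{2\pi}\int\tr(\alpha\wedge\beta)$. An orientation-reversing diffeomorphism of $\Sigma$ fixing the marked points sends $\omega$ to $-\omega$.
\item[-] For $e\in E'$, the Hamiltonian flow of $h_e$ is the \emph{twist flow}: in a frame where the holonomy of $C_e$ is $D(\pi h_e)$, cut the flat bundle along $C_e$ and reglue it by $D(\xi)$ at time $\xi$. Together these flows are transitive on each fiber of $h$.
\end{itemize}

The overall sign of $\omega$, that is, the common direction of the flows, is a matter of orientation conventions. We fix it in Section~\ref{sec:action}.

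\subsection{The asymptotic formula}

Fold $\Sigma$ onto $\Gamma$. A closed curve $\gamma$ in $\Sigma^\circ$ then has a class in $H_1(\Gamma;\Z/2)$, which we also denote by $\gamma$. As a combination of edges, this class is $(\#(\gamma\cap C_e))_e$ modulo $2$. We write $\alpha\cdot\beta$ for the intersection form of the surface $\Gamma$. Since $\Gamma$ is orientable, $\alpha\cdot\alpha=0$.

For $c\in U_r$, the chain $z_c=\sum_e(c_e-1)e$ is a cycle modulo $2$ relative to $\partial\Gamma$. The sign in the theorem is $\overline c(\alpha)=(-1)^{z_c\cdot\alpha}$. By bilinearity,
\begin{equation}\label{eq:sign}
\overline{c+k}(\alpha)=(-1)^{\alpha\cdot\beta}\,\overline c(\alpha)\qquad\text{whenever } k\equiv\beta \pmod 2 .
\end{equation}

\begin{theo}\label{thm:1}
Let $\gamma$ be a multicurve in $\Sigma^\circ$ and let $I_e=\#(\gamma\cap C_e)$. There are smooth functions $F_k^\gamma$ on $U\times[0,1]$, indexed by $k\in\Z^{E'}$, with the following properties.
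\begin{enumerate}
\item For all $r$ and all $c\in U_r$, we have $T_r^\gamma\varphi_c=\overline c(\gamma)\sum_kF_k^\gamma(c/r,1/r)\,\varphi_{c+k}$.
\item $F_k^\gamma=0$ unless $|k_e|\leq I_e$ and $k_e\equiv I_e\pmod2$ for all $e$.
\item Near $U\times\{0\}$, each $F_k^\gamma$ is the restriction of a real-analytic function on some $\Omega_N$. We denote this function by the same letter.
\end{enumerate}
\end{theo}

The \emph{intersection algebra} $A_\Gamma$ has a basis $[\alpha]$ indexed by $H_1(\Gamma;\Z/2)$, with the product $[\alpha][\beta]=(-1)^{\alpha\cdot\beta}[\alpha+\beta]$. Its characters are given by the functions $\chi:H_1(\Gamma;\Z/2)\to\{\pm1\}$ such that
\begin{equation}\label{eq:chi}
\chi(\alpha+\beta)=(-1)^{\alpha\cdot\beta}\chi(\alpha)\chi(\beta).
\end{equation}
For $\theta\in\mathbb T=(\R/2\pi\Z)^{E'}$, the \emph{$\psi$-symbol} of $\gamma$ is
\[
\sigma^\gamma(\tau,\theta,\hbar)=\sum_kF_k^\gamma(\tau,\hbar)\,e^{ik\cdot\theta}\,[\gamma]\in A_\Gamma .
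\]

\begin{theo}\label{thm:2}
For each character $\chi$ there is a smooth family $R_\chi(\tau,\theta)$ of representations $\pi_1\Sigma^\circ\to\SU$, indexed by $U\times\mathbb T$, with the following properties.
\begin{enumerate}
\item For every multicurve $\gamma$, we have $\chi(\sigma^\gamma(\tau,\theta,0))=f_\gamma(R_\chi(\tau,\theta))$.
\item The map $R_\chi:U^t\times\mathbb T\to\mathcal M^t$ is an action-angle parametrization. That is, it is onto, $h(R_\chi(\tau,\theta))=\tau$, and $R_\chi^*\omega=\sum_{e\in E'}d\tau_e\wedge d\theta_e$. Two of the $R_\chi$ differ by a constant translation of $\theta$.
\item For every multicurve $\gamma$, uniformly on compact subsets of $U\times\mathbb T$,
\[
\sigma^\gamma(\tau,\theta,\hbar)=\sigma^\gamma(\tau,\theta,0)+\frac\hbar{2i}\sum_{e\in E'}\frac{\partial^2\sigma^\gamma}{\partial\tau_e\partial\theta_e}(\tau,\theta,0)+O(\hbar^2).
\]
More precisely, $F_k^\gamma(\tau-\hbar k/2,\hbar)$ is an even function of $\hbar$ near $\hbar=0$.
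\end{enumerate}
\end{theo}

Two remarks relate these statements to those of \cite{Det}.

1) There the marked points have colors $rt_e$, and the $F_k^\gamma$ are smooth on a neighborhood $V_\gamma$ of $U^t\times\{0\}$ in $U^t\times[0,1]$. That statement follows from ours by restriction. We claim analyticity only on $\Omega_N$, and we do not optimize $N$.

2) There the algebra $A_\Gamma$ is written in terms of $H_1(\Gamma,\partial\Gamma;\Z/2)$. A character in that sense pulls back to a solution of \eqref{eq:chi}, so it is covered by Theorem~\ref{thm:2}.

\medskip
The first order term will come from the following symmetry.

\begin{prop}\label{prop:sym}
On $\Omega_N$ we have $\overline{F_{-k}^\gamma(\tau,\hbar)}=F_k^\gamma(\tau,-\hbar)$.
\end{prop}

Theorem~\ref{thm:1} and Proposition~\ref{prop:sym} are proved in Section~\ref{sec:comp}. The first two points of Theorem~\ref{thm:2} are proved in Section~\ref{sec:princ}, and the third in Section~\ref{sec:first}.

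\section{Computing curve operators by transport of a point}\label{sec:comp}

\subsection{Fusion rules}

We need four rules from \cite{MV}. They concern unnormalized planar graphs. The letters $\epsilon,\eta,\mu$ denote signs $\pm1$, and a \emph{leg} is a strand of color $2$ attached to an edge.

\begin{itemize}
\item[(F1)] \emph{Fusion.} A strand parallel to an edge of color $a$ equals $\sum_\mu u_\mu(a)$ times the graph in which the two are merged along a segment of color $a+\mu$. Here $u_+(a)=1$ and $u_-(a)=-\q{a-1}/\q a$.
\item[(F2)] \emph{Bigon.} Suppose that an edge has successive colors $a$, $a+\epsilon$, $a'$, and that its two legs are joined into a bigon. The result is $0$ if $a'\neq a$. Otherwise it is the plain edge, multiplied by $-\q{a+1}/\q a$ if $\epsilon=1$ and by $1$ if $\epsilon=-1$.
\item[(F3)] \emph{Half-twist.} Suppose that a leg separates the colors $a$ and $a+\epsilon$, and then crosses the part of color $a$. The result is $\epsilon A^{\pm(1-\epsilon a)}$ times the graph with the leg attached on the other side. The sign $\pm$ depends only on the sense in which the leg turns around the edge.
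\item[(F4)] \emph{Triangle.} At a vertex with colors $(a,b,d)$, join the first two edges by a strand across their corner, and let their colors beyond it be $a+\epsilon$ and $b+\mu$. The result is $\Delta_{\epsilon\mu}(a,b,d)$ times the vertex $(a+\epsilon,b+\mu,d)$, where $\Delta_{++}=1$ and
\[
\Delta_{+-}(a,b,d)=\Delta_{-+}(b,a,d)=\frac{\q{\frac{b+d-a-1}2}}{\q{b-1}},\qquad
\Delta_{--}(a,b,d)=-\frac{\q{\frac{a+b+d-1}2}\q{\frac{a+b-d-1}2}}{\q{a-1}\q{b-1}}.
\]
\end{itemize}

Recall also that a change of framing multiplies a skein by a power of $-A^3$.

\subsection{Moving a point on the surface}

For each end of an edge $e$ at a trivalent vertex, draw on $\Sigma$ a circle parallel to $C_e$, between $C_e$ and the vertex. Choose one of these circles. Call it $B$, and call its edge $e_0$. Draw one more circle $B'$, between $B$ and the vertex.

Each circle meets $\partial\Gamma$ in two points, which we call its \emph{stations}. One is the left station and the other the right station, as seen on the front by looking outwards from the vertex. Let $x$ be the right station of $B$. Let $x_0$ be a point of $\partial\Gamma$ between the right stations of $B$ and $B'$.

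A \emph{step} is one of the following paths between stations, taken in either direction:
\begin{itemize}
\item[-] a \emph{half-turn}, which is the front or the back half of a circle;
\item[-] a \emph{corner}, which is an arc of $\partial\Gamma$ joining two of the three circles closest to a vertex;
\item[-] a \emph{passage}, which is an arc of $\partial\Gamma$ joining the two circles next to $C_e$, for $e\in E'$;
\item[-] the \emph{switch}, which is the arc of $\partial\Gamma$ joining the left stations of $B$ and $B'$.
\end{itemize}
Corners and passages join a left station to a right one. The steps form a graph $X\subset\Sigma$. Its complement is a union of open discs, each containing at most one of the points $x_0,p_1,\dots,p_n$. Hence every loop at $x$ in $\Sigma^\circ\setminus\{x_0\}$ is homotopic to a \emph{word}, by which we mean a closed path at $x$ made of steps. In a product $w'w$, the word $w$ is run first.

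For a station $y$, let $W_y$ be the TQFT space with two more marked points $x_0$ and $y$, both of color $2$. Attach these points to the adjacent edges of $\Gamma$ by short legs. The admissible colorings of the resulting graph give a basis of $W_y$. We label them by triples $(c,\epsilon,\eta)$, where
\begin{itemize}
\item[-] $c_e$ is the color of $e$ at the level of $C_e$;
\item[-] $\epsilon$ and $\eta$ are the jumps of the color at the legs of $y$ and of $x_0$, as one moves towards the nearby trivalent vertex of $\Gamma$.
\end{itemize}
We divide each basis vector by $\sqrt\nu$, where $\nu$ is given by \eqref{eq:norm} for the new graph, with the two legs omitted from the denominator. \emph{If $y$ is a left station, we also multiply the vector by $\epsilon$.} The result is denoted by $\varphi_c\otimes v_{\epsilon\eta}$, where $v_{\epsilon\eta}=v_\epsilon\otimes v_\eta$ and $(v_+,v_-)$ is the standard basis of $\C^2$.

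Extending the strand that ends at $y$ along a step from $y$ to $y'$ gives an operator $W_y\to W_{y'}$. For a half-turn, we draw the extension across the part of the edge just outside the leg of $y$. Composing these operators along a word $w$ gives an operator $M_w$ on $W_x$. Finally, the short arc $[x,x_0]$ of $\partial\Gamma$ defines operators $\cp:V_r\to W_x$ and $\ca:W_x\to V_r$, which create and join the two points.

\begin{lem}\label{lem:top}
In each of the following statements, $j$ is an integer independent of $r$ and of the colors.
\begin{enumerate}
\item If $w$ and $w'$ are homotopic in $\Sigma^\circ\setminus\{x_0\}$, then $M_{w'}=(-A^3)^jM_w$.
\item If $w$ represents the small loop that follows $[x,x_0]$ and encircles $x_0$, then
\[
M_w=(-A^3)^j\big(A^{\pm2}+(1-A^{\mp4})\,\cp\circ\ca\big).
\]
\item Every simple closed curve $\gamma$ is freely homotopic in $\Sigma^\circ$ to a word $w$ such that
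\[
T_r^\gamma=(-A^3)^j\,\ca\circ M_w\circ\cp .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The operator $M_w$ stacks on a skein the two-strand braid in $\Sigma^\circ\times[0,1]$ in which $x_0$ stays fixed and the other point follows $w$. Homotopic words give braids that are isotopic up to framing, which proves (1). In (2) the braid is a full twist, and we apply the Kauffman relation twice.

For (3), isotope $\gamma$ so that it meets $[x,x_0]$ exactly at $x$, and let $w$ be a word homotopic to it in $\Sigma^\circ\setminus\{x_0\}$. Up to framing, $\ca\circ M_w\circ\cp$ stacks the knot formed by the path $(\gamma(\xi),\xi)_{0\le\xi\le1}$, the vertical strand at $x_0$, and two copies of $[x,x_0]$. Slide the vertical strand to $x$ along $[x,x_0]$. The knot becomes an embedded essential circle in the annulus $\gamma\times[0,1]$, so it is isotopic to $\gamma$.
\end{proof}

The value of $j$ will never matter.

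\subsection{Symbols}

A \emph{symbol} is a finite sum $F=\sum_{k\in\Z^{E'}}F_k(\tau,\hbar)e^{ik\cdot\theta}$ whose coefficients are real-analytic on some $\Omega_N$. Its values are linear maps between two spaces, each equal to $\C$ or to $\C^2\otimes\C^2$. A family of operators between spaces $V_r$ or $W_y$ \emph{has symbol $F$} if, for some $N$, it acts by
\begin{equation}\label{eq:op}
\varphi_c\otimes v\longmapsto\sum_k\varphi_{c+k}\otimes F_k(c/r,1/r)\,v\qquad\text{whenever }(c/r,1/r)\in\Omega_N .
\end{equation}
Composition of operators corresponds to the product
\[
F\# G=\sum_{k,l}F_l(\tau+\hbar k,\hbar)\,G_k(\tau,\hbar)\,e^{i(k+l)\cdot\theta},
\]
after increasing $N$. At $\hbar=0$ this is the pointwise product.

For $V_r$ and $W_x$, the label $c$ lies in $U_r$. Given $\alpha\in H_1(\Gamma;\Z/2)$, we write $\Op_\alpha(F)$ for a family of operators between these spaces that acts by \eqref{eq:op} with an extra factor $\overline c(\alpha)$. In this notation we require that only $k\equiv\alpha\pmod 2$ occur in $F$. By \eqref{eq:sign},
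\begin{equation}\label{eq:prod}
\Op_\alpha(F)\Op_\beta(G)=\Op_{\alpha+\beta}\big((-1)^{\alpha\cdot\beta}F\#G\big).
\end{equation}
The next lemma shows that $\Op_\alpha(F)$ determines $F$.

\begin{lem}\label{lem:unique}
Let $f$ be real-analytic on $\Omega_N$. If $f$ vanishes at all the points $(c/r,1/r)\in\Omega_N$ with $c\in U_r$, then $f=0$.
\end{lem}

\begin{proof}
Colorings with all entries odd satisfy the parity conditions. So these points accumulate at every point of $U\times\{0\}$, and $f(\tau,0)=0$. Then $f/\hbar$ satisfies the same hypothesis. By induction $f$ vanishes to infinite order at $\hbar=0$, and $\Omega_N$ is connected.
\end{proof}

Let $\mathcal J$ be the identity on $\C$, and $J\otimes J$ on $\C^2\otimes\C^2$. Thus $\mathcal Jv_{\epsilon\eta}=\epsilon\eta\,v_{-\epsilon,-\eta}$. We call a symbol \emph{balanced} if
\[
\overline{F(\tau,\theta,\hbar)}=\mathcal J\,F(\tau,\theta,-\hbar)\,\mathcal J^{-1},
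\]
or equivalently if $\overline{F_{-k}(\tau,\hbar)}=\mathcal JF_k(\tau,-\hbar)\mathcal J^{-1}$ for all $k$. The product $\#$ preserves this property, because the shift $\hbar k$ is unchanged when $\hbar$ and $k$ both change sign. The scalars $\pm1$ and $(-A)^j=e^{ij\pi\hbar/2}$ are balanced.

\subsection{The matrices of the steps}

For a half-turn, let $a$ be the color of the edge just outside the leg of $y$. For a corner, let $a$, $b$, $d$ be the colors of the edge that is left, the edge that is reached, and the third edge, read outside the leg of $y$. Each of these colors is some $c_e$, except that it is $c_{e_0}+\eta$ at the level of $B'$. For a corner, put $s=(a+b+d)/2$ and
\[
P=\sqrt{\frac{\q{s-a}\q{s-b}}{\q a\q b}},\qquad Q=\sqrt{\frac{\q s\q{s-d}}{\q a\q b}} .
\]
The product formulas for sines give $P^2+Q^2=1$. All these expressions become functions of $(\tau,\hbar)$ on substituting $\hbar c=\tau$.

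\begin{lem}\label{lem:steps}
Half-turns, corners and passages preserve $\eta$, and act on the first factor $\C^2$ by
\[
\begin{array}{ll}
\text{half-turn:}&(-1)^{a-1}(-A)^{\mp1}D(\pm\pi\hbar a/2),\\[4pt]
\text{corner:}&\begin{pmatrix}P&\pm Q\\ \mp Q&P\end{pmatrix},\\[12pt]
\text{passage across $C_e$:}&\pm J\,D(\theta_e).
\end{array}
\]
The switch fixes $v_{++}$ and $v_{--}$, and acts on the other two vectors by
\[
v_{\epsilon,-\epsilon}\longmapsto\sqrt{1-\lambda^2}\,v_{\epsilon,-\epsilon}\pm\epsilon\lambda\,v_{-\epsilon,\epsilon},\qquad\lambda=\frac{\sin\pi\hbar}{\sin\pi\tau_{e_0}} .
\]
The signs $\pm$ depend only on the direction of the step (for a half-turn, on its sense of rotation around the edge). The symbols of $\cp$ and $\ca$ are
\[
\cp=\sum_\epsilon\epsilon\,\sqrt{\frac{\sin\pi(\tau_{e_0}+\epsilon\hbar)}{\sin\pi\tau_{e_0}}}\;v_{\epsilon,-\epsilon},\qquad \ca=-{}^t\cp .
\]
Once the sign $(-1)^{a-1}$ is removed from the half-turn, all of these are balanced symbols.
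\end{lem}

\begin{proof}
By \eqref{eq:norm}, a leg separating the colors $a$ and $a+\epsilon$ contributes the vertex factor $\q{a,a+\epsilon,2}=\q{\max(a,a+\epsilon)}$ to $\nu$.

\emph{Half-turn.} This is (F3). The number $\nu$ does not change, and the factor $\epsilon$ in (F3) cancels the one attached to the left station.

\emph{Passage.} The colored graph does not change, but its label does: $c_e$ becomes $c_e+\epsilon$, and $\epsilon$ becomes $-\epsilon$. With the sign attached to the left station, this gives $v_\epsilon\mapsto\pm\epsilon e^{i\epsilon\theta_e}v_{-\epsilon}$, which is $\pm JD(\theta_e)$.

\emph{Corner.} Write $\psi^a_\epsilon$ and $\psi^b_\mu$ for the unnormalized graphs with the leg on the edge $a$ and on the edge $b$. Fuse the extended leg with $b$ by (F1), and remove the triangle by (F4). This gives $\psi^a_\epsilon\mapsto\sum_\mu u_\mu(b)\Delta_{-\epsilon,\mu}(a+\epsilon,b,d)\,\psi^b_\mu$. With rows $\mu=+,-$ and columns $\epsilon=+,-$, the matrix is
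\[
\begin{pmatrix}\dfrac{\q{s-b}}{\q a}&1\\[10pt] \dfrac{\q s\q{s-d}}{\q a\q b}&-\dfrac{\q{s-a}}{\q b}\end{pmatrix}.
\]
By \eqref{eq:norm}, the values of $\nu$ for $\psi^a_+,\psi^a_-,\psi^b_+,\psi^b_-$ are proportional to
\[
\frac{\q s\q{s-b}\q{s-d}}{\q a},\qquad \q a\q{s-a},\qquad\frac{\q s\q{s-a}\q{s-d}}{\q b},\qquad\q b\q{s-b}.
\]
After division by $\sqrt\nu$, the matrix is therefore
\begin{equation}\label{eq:corner}
\begin{pmatrix}P&Q\\Q&-P\end{pmatrix}.
\end{equation}
The sign attached to the left station negates the second row or the second column, which gives the stated rotation.

\emph{Switch.} Going from $B$ to $B'$ is a corner at the point where the leg of $x_0$ is attached, with $a=c_{e_0}$, $b=a+\epsilon+\eta$ and $d=2$. If $\epsilon=\eta$, the graphs before and after are the same skein, since the largest idempotent absorbs the others, and they have the same $\nu$. If $\epsilon=-\eta$, then $b=a$ and $s=a+1$, so \eqref{eq:corner} applies with $P=\lambda$ and $Q=\sqrt{1-\lambda^2}$. The row $\mu$ now corresponds to the label $(-\mu,\mu)$. Since both stations are on the left, the off-diagonal entries change sign, and we get the stated formula. The reverse step has the inverse matrix.

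\emph{Cup and cap.} Let $a=c_{e_0}$. Adding two legs with label $(\epsilon,-\epsilon)$ multiplies $\nu$ by $\q{a+1}/\q a$ if $\epsilon=1$, and by $\q a/\q{a-1}$ if $\epsilon=-1$. Now apply (F1) for $\cp$ and (F2) for $\ca$.

\emph{Balance.} All the square roots above have positive arguments on $\Omega_2$, so the entries are analytic there. Up to powers of $-A$ and the removed sign, the first three steps have the form $\sum_\eta g(\tau,\theta,\hbar\eta)\otimes\Pi_\eta$, where $g$ has values in $\SU$ and $\Pi_\eta$ is the projection onto $v_\eta$. They are balanced because $JgJ^{-1}=\overline g$ on $\SU$ and $J\Pi_\eta J^{-1}=\Pi_{-\eta}$.

On the plane spanned by $v_{+-}$ and $v_{-+}$, the map $\mathcal J$ is a reflection, and the switch is a rotation whose angle is odd in $\hbar$. So the switch is balanced. Finally, $\mathcal J$ sends $\epsilon v_{\epsilon,-\epsilon}$ to $-\epsilon v_{-\epsilon,\epsilon}$, so $\cp$ is balanced, and so is $\ca$.
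\end{proof}

Set $\hbar=0$ in these symbols, keeping $\tau$ fixed and omitting $(-1)^{a-1}$. Each step then becomes $g\otimes1$ with $g\in\SU$. The four kinds of steps give respectively
\begin{equation}\label{eq:classical}
D(\pm\pi\tau_e/2),\qquad\text{a real rotation depending only on $\tau$},\qquad\pm JD(\theta_e),\qquad 1 .
\end{equation}
Reversing a step inverts its matrix. Let $\hol(w)\in\SU$ be the ordered product of these matrices along a word $w$.

\begin{prop}\label{prop:word}
For every word $w$ there is a balanced symbol $F^w$ with $M_w=\Op_w(F^w)$. At $\hbar=0$ it equals $\varsigma(w)\hol(w)\otimes1$, where $\varsigma(w)$ is a sign that depends only on the folding of $w$ onto $\Gamma$.
\end{prop}

\begin{proof}
Compose the symbols of Lemma~\ref{lem:steps}. Only passages shift $c$, so each $k$ that occurs is congruent to the class of $w$ modulo $2$.

It remains to collect the signs $(-1)^{a-1}$. Let $c$ be the initial label. At a half-turn around $e$, the color $a$ is congruent modulo $2$ to $c_e$ plus the number of earlier passages across $C_e$, plus $1$ if the circle is $B'$. So the product of these signs is the same in all terms. It equals $\varsigma(w)\prod(-1)^{c_e-1}$, where the product is over the half-turns of $w$, and $\varsigma(w)$ depends only on the folded word. The folded word crosses the core of $\Gamma$ once at each half-turn, and nowhere else. Hence this last product is $\overline c(w)$.
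\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1} and Proposition~\ref{prop:sym}]
If $\gamma$ is connected, Lemma~\ref{lem:top}(3) and Proposition~\ref{prop:word} give $T_r^\gamma=\Op_\gamma(F^\gamma)$, where
\begin{equation}\label{eq:trace}
F^\gamma=e^{3ij\pi\hbar/2}\;\ca\,\#\,F^w\,\#\,\cp .
\end{equation}
This is a balanced scalar symbol. By \eqref{eq:prod}, a general multicurve also has a balanced scalar symbol. This proves Proposition~\ref{prop:sym} and the formula of Theorem~\ref{thm:1} on $\Omega_N$.

Next, let $c\in U_r$ be arbitrary. The disc bounded by $C_e$ in $H$ meets $\gamma\cdot\psi_c$ in an edge of color $c_e$ and $I_e$ single strands. Apply (F1) $I_e$ times at each disc. We obtain a combination of skeins that meet each disc in one edge of color $c_e+k_e$, where $k_e$ is a sum of $I_e$ signs. Such a skein is a multiple of $\psi_{c+k}$, or is zero, because the space of a sphere with three colored points is spanned by the trivalent vertex. So $T^\gamma_r\varphi_c$ involves only the $k$ allowed in point (2). By Lemma~\ref{lem:unique}, the other $F_k^\gamma$ vanish.

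Finally we extend the remaining $F^\gamma_k$ to $U\times[0,1]$; this has no bearing on the asymptotics. Multiply them by a smooth cutoff on $U\times\R$ that is supported in $\Omega_N$ and equal to $1$ on $\Omega_{N+1}$. The points $(c/r,1/r)$ outside $\Omega_{N+1}$ have no accumulation point in $U\times[0,1]$. We can therefore give $F^\gamma_k$ the required values at these points by adding a locally finite sum of bump functions, with supports avoiding $\Omega_{N+2}$ and the other points $(c/r,1/r)$.
\end{proof}

\section{The principal symbol as a holonomy}\label{sec:princ}

\subsection{The representations $R_\chi$}

Fix $\chi$ and $(\tau,\theta)$. For a word $w$, define
\begin{equation}\label{eq:R}
R_\chi(w)=\chi(w)\varsigma(w)\hol(w)\in\SU,\qquad\text{so that}\qquad \chi(w)F^w|_{\hbar=0}=R_\chi(w)\otimes1 .
\end{equation}
Comparing \eqref{eq:chi} with \eqref{eq:prod}, we see that the signs $(-1)^{\alpha\cdot\beta}$ cancel:
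\begin{equation}\label{eq:mult}
\text{the assignment }\ \Op_\alpha(F)\longmapsto\chi(\alpha)F|_{\hbar=0}\ \text{ is multiplicative.}
\end{equation}
It is well defined by Lemma~\ref{lem:unique}. In particular $R_\chi(w'w)=R_\chi(w')R_\chi(w)$.

At $\hbar=0$ we have $A=-1$ and $-A^3=1$. So Lemma~\ref{lem:top}(1) shows that $R_\chi$ is a representation of $\pi_1(\Sigma^\circ\setminus\{x_0\},x)$. The small loop around $x_0$ has class $0$ in $H_1(\Gamma;\Z/2)$, and Lemma~\ref{lem:top}(2) shows that $R_\chi$ sends it to $1$. Hence $R_\chi=R_\chi(\tau,\theta)$ is a representation $\pi_1\Sigma^\circ\to\SU$. By \eqref{eq:classical} it is smooth in $(\tau,\theta)$.

\begin{proof}[Proof of Theorem~\ref{thm:2}(1)]
At $\hbar=0$ we have $\cp=v_{+-}-v_{-+}$ and $\ca=-{}^t\cp$. Therefore $\ca\circ(g\otimes1)\circ\cp=-\tr g$ for every matrix $g$. For connected $\gamma$, formulas \eqref{eq:trace} and \eqref{eq:R} give
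\[
\chi(\sigma^\gamma(\tau,\theta,0))=\chi(\gamma)F^\gamma|_{\hbar=0}=-\tr R_\chi(\gamma).
\]
The case of a multicurve follows from \eqref{eq:mult}.
\end{proof}

\subsection{Action-angle coordinates}\label{sec:action}

\begin{proof}[Proof of Theorem~\ref{thm:2}(2)]
The sign $\chi(w)\varsigma(w)$ is the ratio of the homomorphisms $R_\chi$ and $\hol$ on $\pi_1(X,x)$. So it is a homomorphism, and it can be distributed among the steps. Thus $R_\chi$ is the holonomy of the flat bundle whose transport matrices along the steps are those of \eqref{eq:classical}, up to signs that do not depend on $(\tau,\theta)$.

\emph{Actions.} Apply point (1) to $C_e$, whose class is $0$ and whose symbol is $-2\cos\pi\tau_e$. We get $\tr R_\chi(C_e)=2\cos\pi\tau_e$, that is, $h(R_\chi(\tau,\theta))=\tau$.

\emph{Angles.} Let $e\in E'$. Take a circle next to $C_e$, oriented from left to right on the front. It consists of two half-turns with the same sense of rotation, so its holonomy is $\pm D(\kappa\pi\tau_e)$, where $\kappa=\pm1$ is the same for all circles. The trace just computed shows that the first sign is $+$.

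The variable $\theta_e$ occurs only in the passages across $C_e$. Leaving our circle, these have matrix $\pm JD(\theta_e)$. So adding $\xi$ to $\theta_e$ reglues the bundle along $C_e$ by $D(\xi)$. This is the twist flow, in a direction that is the same for all $e$. We choose the sign of $\omega$ accordingly, so that
\[
R_\chi^*\omega\,(\,\cdot\,,\partial_{\theta_e})=d\tau_e\qquad\text{on }U^t\times\mathbb T .
\]
Since the twist flows are transitive on the fibers of $h$, the map $R_\chi$ is onto $\mathcal M^t$.

\emph{Symplectic form.} The form $\beta=R_\chi^*\omega-\sum d\tau_e\wedge d\theta_e$ is closed, and its contraction with each $\partial_{\theta_e}$ vanishes. So it is pulled back from $U^t$.

Let $\iota$ be the reflection of $\Sigma$ that exchanges the front and the back. It reverses the sense of rotation of each half-turn and fixes the other steps. It does not change folded words, so it preserves $\chi(w)\varsigma(w)$. By \eqref{eq:classical},
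\[
R_\chi(\tau,-\theta)(\iota w)=\overline{R_\chi(\tau,\theta)(w)}=J\,R_\chi(\tau,\theta)(w)\,J^{-1}.
\]
Hence $\theta\mapsto-\theta$ corresponds to the action of $\iota$ on $\mathcal M^t$, which reverses $\omega$. So $\theta\mapsto-\theta$ sends $\beta$ to $-\beta$. It also fixes $\beta$, which is pulled back from $U^t$. Therefore $\beta=0$.

\emph{Origin of the angles.} The ratio $\chi'/\chi$ of two characters is a homomorphism on $H_1(\Gamma;\Z/2)$. So it has the form $w\mapsto\prod_e(-1)^{n_e\#(w\cap C_e)}$ for some $n\in\{0,1\}^{E'}$. Since $D(\theta_e+\pi)=-D(\theta_e)$, we get $R_{\chi'}(\tau,\theta)=R_\chi(\tau,\theta+\pi n)$.
\end{proof}

As an example, let $e$ be a loop of $\Gamma$ and let $f$ be the third edge at its vertex. The curve of $\partial\Gamma$ parallel to $e$ consists of one corner and one passage (take $x_0$ on another edge). Its trace is
\[
\pm2Q\cos\theta_e=\pm2\,\frac{\sqrt{\sin\pi(\tau_e+\tau_f/2)\,\sin\pi(\tau_e-\tau_f/2)}}{\sin\pi\tau_e}\,\cos\theta_e ,
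\]
in agreement with the computations for the punctured torus in \cite{MP,Det}.

\section{The first order term}\label{sec:first}

\begin{proof}[Proof of Theorem~\ref{thm:2}(3)]
Every $k$ that occurs in $F^\gamma$ is congruent to $\gamma$ modulo $2$, and $\gamma\cdot\gamma=0$. So \eqref{eq:sign} gives $\overline{c+k}(\gamma)=\overline c(\gamma)$. Since $T_r^\gamma$ is Hermitian, the equality
\[
F_k^\gamma(\tau,\hbar)=\overline{F_{-k}^\gamma(\tau+\hbar k,\hbar)}
\]
holds at the points $(c/r,1/r)\in\Omega_N$, for $N$ large enough. By Lemma~\ref{lem:unique} it holds on all of $\Omega_N$. Combining it with Proposition~\ref{prop:sym}, we obtain
\[
F_k^\gamma(\tau,\hbar)=F_k^\gamma(\tau+\hbar k,-\hbar).
\]
Replacing $\tau$ by $\tau-\hbar k/2$ shows that $F_k^\gamma(\tau-\hbar k/2,\hbar)$, the $k$-th coefficient of the Weyl symbol, is even in $\hbar$. In particular its derivative at $\hbar=0$ vanishes:
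\[
\frac{\partial F_k^\gamma}{\partial\hbar}(\tau,0)=\frac12\sum_{e\in E'}k_e\,\frac{\partial F_k^\gamma}{\partial\tau_e}(\tau,0).
\]
Multiply by $e^{ik\cdot\theta}[\gamma]$ and sum over $k$. Since $k_ee^{ik\cdot\theta}=\frac1i\partial_{\theta_e}e^{ik\cdot\theta}$, we get
\[
\frac{\partial\sigma^\gamma}{\partial\hbar}(\tau,\theta,0)=\frac1{2i}\sum_{e\in E'}\frac{\partial^2\sigma^\gamma}{\partial\tau_e\partial\theta_e}(\tau,\theta,0).
\]
Taylor's formula gives the expansion, with a remainder $O(\hbar^2)$ that is uniform on compact sets.
\end{proof}

\end{document}
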